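\documentclass[aps,prd,onecolumn,eqsecnum]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\HM}{{\cal H}_{M}}
\newcommand{\cE}{{\cal E}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Magnetic helicity and the minimal height of spikes in the gravitational wave backgrounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The gravitational radiation of primordial magnetic knots is usually computed for a chosen configuration or for a Gaussian ensemble. We show that it obeys lower bounds which need neither hypothesis. Two moments of the polarized spectrum of the tensor stresses satisfy exact sum rules. They imply that every field whose mean angle with its own current is below $60^{\circ}$ sources gravitational waves of its own handedness, with an explicit minimal energy. For every statistically homogeneous field close to maximal helicity at a single scale, the tensor stress power weighted by $k^{-2}$ is at least $\HM^2/8$, where $\HM$ is the helicity density, up to a correction that vanishes with the distance from the maximum. The constant $1/8$ is optimal, and no such bound survives far from maximal helicity. For a relaxed field which appears suddenly, well inside the horizon, at conformal time $\eta_1$, this gives $\Omega_{GW}\geq \frac{3}{16}\Omega_{\gamma}(\HM/\rho\eta_1)^2$, where $\rho$ is the comoving radiation density. We also obtain in closed form, at all frequencies and for both polarizations, the spike of the knots originally proposed as sources.
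\end{abstract}

\maketitle

\section{Introduction}

Magnetic helicity is almost exactly conserved in the early Universe, and a field which carries it cannot disappear. Its energy is bounded from below by the helicity \cite{wol,arn}, and the minimum is reached by the relaxed states of Woltjer and Taylor \cite{wol,tay}. It is natural to ask whether a similar inequality protects the gravitational waves produced by the field.

Giovannini \cite{gio} proposed that magnetic knots leave spikes in the gravitational wave background. He studied one family of configurations of Hopf type \cite{kam,ran}, expanded its tensor stress at small wavenumber, and found a signal that grows with the helicity. Statistical distributions of knots were left open. He later estimated the emission of relaxed hypermagnetic fields, with the whole traceless stress standing in for its tensor part \cite{gio2}.

Most later analytical work concerns random fields, whose stress spectrum is obtained from the two-point function through Wick's theorem \cite{cd,cdk,rcns}. Recent templates built on the two-point function include arbitrary fractional helicity and decaying sources \cite{mid}, as well as narrow spectra \cite{air}. Simulations indicate that the radiated energy scales as the square of the magnetic energy divided by the square of the typical wavenumber, with an efficiency that depends on the model \cite{sim,cme}. The plane helical wave has been solved exactly and serves as a test of the codes \cite{step,svt}.

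These results do not say how small the signal can be. The stress spectrum is a four-point function of the field, so the energy and helicity spectra do not determine it. Evolved fields need not be Gaussian \cite{bb}, and a collection of knots is not. The total anisotropic stress is certainly large, but its scalar and vector parts do not radiate, and its tensor part is ineffective if it lies at short wavelengths. We know of no earlier lower bound that deals with these two possibilities without a statistical closure.

In this paper we derive such bounds. The idea is that the stress $H_iH_j$ has a helicity of its own, fixed by a local expression in the field. Scalar modes cannot carry this helicity, and vector modes can carry it only through the Lorentz force. The rest must reside in the tensor modes. A second identity prevents it from escaping to high frequencies.

Section II fixes the notation and relates the stresses to the gravitational wave background. Section III contains the sum rules and a first bound. In Sec.~IV we obtain the bounds in terms of the magnetic helicity, and we show where they fail. In Sec.~V we discuss the spikes of relaxed fields, of the knots of Ref.~\cite{gio}, and of a gas of knots. Section VI concludes. The longer proofs are collected in three Appendices.

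\section{Plasma invariants and tensor stresses}

We work in the radiation epoch, with scale factor proportional to the conformal time $\eta$. The magnetic field $\vec H=\vec\nabla\times\vec A$, the current $\vec J=\vec\nabla\times\vec H$, the radiation density $\rho$ and the pressure $p$ are comoving, and $\vec\nabla\cdot\vec A=0$.

For a statistically homogeneous field, $\av{\dots}$ denotes the ensemble average. Periodic fields are included, by averaging over translations. For an isolated knot, $\av{\dots}$ denotes the integral over space. Isotropy is never assumed. In incompressible magnetohydrodynamics (MHD) at infinite conductivity, with velocity $\vec v$, the first of the quantities
\begin{equation}
\HM=\av{\vec A\cdot\vec H},\qquad
E=\tfrac12\av{H^2}+\tfrac12\av{(\rho+p)v^2}
\end{equation}
is conserved and the second cannot increase. We state all results for positive helicity. A reflection gives the opposite case.

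Up to a sign and a pure trace, the stress is
\begin{equation}
N_{ij}=H_iH_j+\Sigma_{ij},\qquad \Sigma_{ij}=-(\rho+p)v_iv_j .
\end{equation}
We set $\Sigma_{ij}=0$ except in Sec.~IV. For $\vec k\neq0$ let $\vec\epsilon_\pm$ be unit vectors with $i\hat k\times\vec\epsilon_\pm=\pm\vec\epsilon_\pm$. The transverse traceless part $\Pi_{ij}$ of $N_{ij}$ has the two amplitudes
\begin{equation}
t_\pm(\vec k)=\epsilon^*_{\pm i}\,\epsilon^*_{\pm j}\,N_{ij}(\vec k),
\end{equation}
and we call the $+$ polarization right-handed. Let $dP_\pm(k)$ be the contribution of each polarization to $\av{\Pi_{ij}\Pi_{ij}}$ from the shell $dk$. For an isolated knot, $dP_\pm=k^2dk\int d\Omega\,|t_\pm|^2/(2\pi)^3$. The quantities to be bounded are
\begin{equation}
\cE_\pm=\int\frac{dP_\pm(k)}{k^2}.
\label{defE}
\end{equation}

To see their meaning, recall that the tensor modes of the metric obey
\begin{equation}
(\eta h_{ij})''-\nabla^2(\eta h_{ij})=-\frac{6}{\rho\eta}\,\Pi_{ij}.
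\end{equation}
As in Refs.~\cite{gio,rcns,mid}, we take $h_{ij}=h'_{ij}=0$ at the time $\eta_1$ when the field appears. Suppose that
\begin{equation}
\frac{\eta_1}{\eta}\,\Pi_{ij}(\eta)=g(\eta)\,\Pi_{ij}(\eta_1),
\label{coh}
\end{equation}
where $g$ is convex and decreases to zero, and put $1/\tau=-g'(\eta_1)$. A static source has $\tau=\eta_1$. At late times the waves carry a fraction $\eta^2\av{h'_{ij}h'_{ij}}/12$ of the radiation density. Their total present density in critical units is therefore
\begin{equation}
\Omega^\pm_{GW}=\frac{3\,\Omega_\gamma}{2\rho^2\eta_1^2}\int F(k)\,dP_\pm(k),\qquad
F(k)=\Bigl|\int_{\eta_1}^\infty g\,e^{ik\eta}\,d\eta\Bigr|^2 .
\label{omega}
\end{equation}
Here $\Omega_\gamma$ is the present radiation fraction, including the usual factor for changes in the number of species. Two integrations by parts give
\begin{equation}
\bigl|k\sqrt{F}-1\bigr|\leq\frac{2}{k\tau}.
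\label{transfer}
\end{equation}
Thus $F\simeq k^{-2}$ for $k\tau\gg1$, and the integral in Eq.~(\ref{omega}) reduces to $\cE_\pm$.

Equation (\ref{coh}) is exact for magnetostatic equilibria of ideal MHD. It is also exact for the Ohmic decay of a relaxed state, that is, of a field with $\vec J=\lambda\vec H$ and constant $\lambda$. For other fields it is the slow-source approximation, which has been tested against simulations in Ref.~\cite{rcns}. It is needed only to convert $\cE_\pm$ into $\Omega^\pm_{GW}$. The inequalities on $\cE_\pm$ hold at each instant without it.

\section{Sum rules for magnetic knots}

Assume that $\vec H$ and its first derivatives have finite fourth moments, and define
\begin{equation}
m_0=\int(dP_++dP_-),\qquad m_1=\int k\,(dP_+-dP_-),\qquad m_2=\int k^2(dP_++dP_-).
\end{equation}
The traceless part of $H_iH_j$ has squared norm $\frac23H^4$, so $m_0\leq\frac23\av{H^4}$. Split the Lorentz force $\vec f=\vec J\times\vec H$ into its transverse and longitudinal parts $\vec f_T$ and $\vec f_L$. In Appendix A we prove that
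\begin{align}
m_1&=\av{H^2\,\vec H\cdot\vec J}-{\cal V},\qquad
|{\cal V}|\leq\sqrt{\tfrac13\av{H^4}\av{f_T^2}},
\label{sr1}\\
m_2&=2\av{(\vec H\cdot\vec J)^2}+\tfrac{16}{7}\av{f_L^2}
-\tfrac78\bigl\langle\,|\vec\nabla H^2+\tfrac{10}{7}\vec f_L|^2\bigr\rangle ,
\label{sr2}
\end{align}
where ${\cal V}=\av{\vec f_T\cdot{\rm curl}^{-1}\vec f_T}$. In a magnetostatic equilibrium ${\cal V}=0$. The moment $m_1$ then equals the gyrotropy $\vec H\cdot\vec J$ weighted with $H^2$.

To pass from the moments to $\cE_+$, introduce for any $k_*>0$ the weight
\begin{equation}
w_{k_*}(k)=\max\Bigl\{0,\frac{k(4k_*-3k)}{k_*^4}\Bigr\}\leq\frac1{k^2}.
\end{equation}
The last inequality is the one between the arithmetic and geometric means of $k,k,k$ and $4k_*-3k$. Left-handed modes, and right-handed modes with $k>4k_*/3$, contribute negatively to $4k_*m_1-3m_2$. Hence
\begin{equation}
\cE_+\geq\int w_{k_*}\,dP_+\geq\frac{4k_*m_1-3m_2}{k_*^4}.
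\label{cert}
\end{equation}

Define a typical wavenumber $K$, and a mean angle $\vartheta$ between the field and the current, by
\begin{equation}
K^2=\frac{\av{H^2J^2}}{\av{H^4}},\qquad
\cos\vartheta=\frac{\av{H^2\,\vec H\cdot\vec J}}{K\av{H^4}} .
\end{equation}
The Schwarz inequality gives $\av{(\vec H\cdot\vec J)^2}\geq K^2\av{H^4}\cos^2\vartheta$. Since $f^2=H^2J^2-(\vec H\cdot\vec J)^2$, it follows that $\av{f^2}\leq K^2\av{H^4}\sin^2\vartheta$. The sum rules now imply $m_1\geq\alpha K\av{H^4}$ and $m_2\leq\beta K^2\av{H^4}$, with
\begin{equation}
\alpha=\cos\vartheta-\frac{\sin\vartheta}{\sqrt3},\qquad \beta=2+\frac27\sin^2\vartheta .
\end{equation}
Choosing $k_*=\beta K/\alpha$ in Eq.~(\ref{cert}) gives our first result.

\medskip\noindent
{\bf Gyrotropy theorem.} {\em Every isolated knot and every homogeneous field with $\vartheta<\pi/3$ satisfies}
\begin{equation}
\cE_+\geq\frac{\alpha^4}{\beta^3}\,\frac{\av{H^4}}{K^2}.
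\label{gyro}
\end{equation}
{\em The modes with $k<4\beta K/3\alpha$ already supply this amount. In a magnetostatic equilibrium one may replace $\alpha$ by $\cos\vartheta$, and then $\vartheta<\pi/2$ suffices.}
\medskip

A finite $\tau$ is easily included. Equation (\ref{transfer}) gives $F\geq(1-4/k\tau)\,w_{k_*}$, and $w_{k_*}\leq4k/k_*^3$. So the same bound holds for $\int F\,dP_+$ after subtracting $32\av{H^4}/(3k_*^3\tau)$.

\section{Gravitational waves and magnetic helicity}

A homogeneous relaxed state has $\vartheta=0$, $K=\lambda$ and $\HM=\av{H^2}/\lambda$. Equation (\ref{gyro}) becomes
\begin{equation}
\cE_+\geq\frac{\av{H^4}}{8\lambda^2}\geq\frac{\HM^2}{8}.
\label{relaxed}
\end{equation}
The scale $\lambda$ has dropped out of the last expression. The plane wave $\vec H=H_0(\sin\lambda z,\cos\lambda z,0)$ has all its tensor power, $H_0^4/2$, in the right-handed mode at $k=2\lambda$ \cite{step}. It saturates both inequalities. No relaxed state of the same helicity has a smaller $\cE_+$.

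The angle $\vartheta$ is sensitive to thin current sheets and to rare strong peaks of the field, neither of which is controlled by the invariants. The next result removes this sensitivity. Its quantitative hypotheses involve only second moments of the fields.

\medskip\noindent
{\bf Helicity theorem.} {\em There is a numerical constant $C$ with the following property. Let $\vec A$, $\vec H$ and $\Sigma_{ij}$ be jointly homogeneous, with $\av{A^2}$, $\av{H^4}$ and $\av{|\Sigma|^2}$ finite and $\HM>0$. Suppose that, for some $0<\delta\leq1$,}
\begin{equation}
\HM^2\geq(1-\delta^2)\av{A^2}\av{H^2},\qquad \av{|\Sigma|}\leq\delta\av{H^2},
\label{hyp}
\end{equation}
{\em where $|\Sigma|^2=\Sigma_{ij}\Sigma_{ij}$. Then, with $\lambda=\HM/\av{A^2}$,}
\begin{equation}
\cE_+\geq\int_{\delta^{1/4}\lambda\leq k\leq3\lambda}\frac{dP_+}{k^2}\geq
\frac{\HM^2}{8}\,\bigl(1-C\delta^{1/4}\bigr).
\label{main}
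\end{equation}
{\em The factor $1/8$ cannot be increased.}
\medskip

The proof is in Appendix B. The first condition in Eq.~(\ref{hyp}) says that the helicity is close to the largest value allowed by the Schwarz inequality. For a fully helical field it says that the relative spread of $1/k$ in the energy spectrum is small. The fourth moments are assumed finite only so that $P_\pm$ exist. Their size does not enter, so the bound is uniform over arbitrarily intermittent fields. It also shows that a small kinetic stress cannot cancel the magnetic one.

We have not computed $C$. An explicit threshold is available in the setting of the simulations, a periodic cube of side $2\pi/k_0$ with no mean field. Put
\begin{equation}
\varepsilon=\frac{k_0\HM}{2E}\leq1 .
\end{equation}
We show at the end of Appendix B that the single line at $k=2k_0$ gives
\begin{equation}
\cE_+\geq4\,(\varepsilon-0.94)^2\,\HM^2\qquad\mbox{whenever }\varepsilon\geq0.94 .
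\label{box}
\end{equation}
Since $\varepsilon$ cannot decrease at infinite conductivity, Eq.~(\ref{box}) holds at all times along a smooth nonlinear evolution if $\varepsilon\geq0.94$ initially.

The same is true of Eq.~(\ref{main}) in the cube, provided $\varepsilon\geq1-\delta^2/2$. Indeed $k_0^2\av{A^2}\leq\av{H^2}\leq2E$ gives the first condition in Eq.~(\ref{hyp}). The second follows from $\av{|\Sigma|}\leq2E-k_0\HM\leq\delta^2\av{H^2}$.

Some restriction on the helicity fraction is necessary. The following example uses the cancellation of a stress by fast oscillations, an idea familiar from convex integration \cite{dls}. Take $k_0=1$, an integer $M\geq3$ and a smooth $2\pi$-periodic function $\varphi$, and let
\begin{equation}
\vec H=(\sin\Theta,\cos\Theta,0),\qquad \Theta=z+\varphi(Mz).
\end{equation}
This field is force-free, so it is an exact static solution. If $c_l$ and $d_l$ are the Fourier coefficients of $e^{i\varphi}$ and $e^{2i\varphi}$, then
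\begin{equation}
\HM=\sum_l\frac{|c_l|^2}{1+lM},\qquad
\av{A^2}=\sum_l\frac{|c_l|^2}{(1+lM)^2},\qquad
\cE_++\cE_-=\frac12\sum_l\frac{|d_l|^2}{(2+lM)^2}.
\end{equation}
Choose for $\varphi$ an odd, smoothed square wave. Its amplitude can be tuned near $\pi/4$ so that $d_0=0$, and then $|c_0|^2$ is as close to $1/2$ as we wish. As $M\to\infty$, both $\HM$ and $\av{A^2}$ tend to $|c_0|^2$, while $\cE_\pm\to0$. Therefore no inequality $\cE_++\cE_-\geq c\,\HM^2$ with $c>0$ can hold for $\delta^2>1/2$, or in the cube for $\varepsilon<1/2$. Helicity alone does not force a spike, but nearly maximal helicity does.

\section{Height and handedness of the spikes}

Let $\Omega_M=\av{H^2}/2\rho$. For every relaxed state, Eqs.~(\ref{omega}) and (\ref{relaxed}) give, up to a relative correction of order $1/\lambda\tau$,
\begin{equation}
\Omega^+_{GW}\geq\frac3{16}\,\Omega_\gamma\Bigl(\frac{\HM}{\rho\eta_1}\Bigr)^2
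=\frac34\,\Omega_\gamma\Bigl(\frac{\Omega_M}{\lambda\eta_1}\Bigr)^2 .
\label{floor}
\end{equation}
Simulations are often summarized by writing $\Omega_{GW}/\Omega_\gamma=(q\,\Omega_M/\lambda\eta_1)^2$, with an empirical efficiency $q$ \cite{cme}. For suddenly appearing relaxed fields, Eq.~(\ref{floor}) gives the optimal bound $q\geq\sqrt3/2$. As an illustration, $\Omega_\gamma=10^{-4}$, $\Omega_M=0.05$ and $\lambda\eta_1=100$ give a floor of about $2\times10^{-11}$. The inflationary level used for comparison in Ref.~\cite{gio} is $10^{-13}$.

The sum rules also locate the signal. A relaxed field contains only modes with $k=\lambda$, so $P_\pm$ vanish above $2\lambda$. For $\lambda\leq k\leq2\lambda$ we have $k^{-2}\geq(k-\lambda)/4\lambda^3$. All the other modes contribute negatively to $m_1-\lambda m_0$. Since $m_1=\lambda\av{H^4}$ and $m_0\leq\frac23\av{H^4}$,
\begin{equation}
\int_{\lambda\leq k\leq2\lambda}\frac{dP_+}{k^2}\geq\frac{m_1-\lambda m_0}{4\lambda^3}
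\geq\frac{\av{H^4}}{12\lambda^2}\geq\frac{\HM^2}{12}.
\label{octave}
\end{equation}
Two thirds of the floor are thus guaranteed in the last octave below the cutoff, whatever the statistics. Moreover, the right-handed share of the stress power $m_0$ is at least $m_1/2\lambda m_0\geq3/4$.

The isotropic Gaussian case provides a check. For a relaxed state, the formulae of Ref.~\cite{cdk} reduce to $dP_\pm=\frac14\av{H^2}^2(1\pm x)^4x\,dx$, with $x=k/2\lambda\leq1$. This gives $m_1=\frac53\lambda\av{H^2}^2=\lambda\av{H^4}$, as Eq.~(\ref{sr1}) requires.

In the Gaussian case $dP_+\geq dP_-$ at every frequency, but this is false in general. Add two unit helical waves with wave vectors $\lambda(\sqrt{1-\xi^2},0,\pm\xi)$. Then add a copy of this pair, rotated by $\pi/4$ about the $z$ axis and translated along it. The only nonzero wave vectors of the stress that tend to zero with $\xi$ are $\pm2\lambda\xi\hat z$. At $2\lambda\xi\hat z$ the first pair gives $|t_\pm|\to1/4$. The rotation multiplies $t_\pm$ by $\mp i$ and the translation by a common phase, so we can cancel $t_+$ and double $t_-$. Then $\cE_-$ grows as $\xi^{-2}$, while $\cE_+$ and $\HM$ stay bounded. A maximally right-handed field can therefore radiate mostly left-handed waves at low frequency. The spike (\ref{octave}) is the part of the signal that cannot be removed.

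We now return to the knots of Ref.~\cite{gio}. With $\vec X=\vec x/L_s$ they are
\begin{equation}
\vec H=\frac{4B_0}{\pi L_s^2}\,\frac{\vec U}{(1+X^2)^3},\qquad
\vec U=2\vec X\times\hat z+n\bigl[(X^2-1)\hat z-2(\vec X\cdot\hat z)\vec X\bigr],
\label{knot}
\end{equation}
and their helicity is $nB_0^2$. Let $\kappa=kL_s$. Appendix C gives, exactly,
\begin{align}
\frac{d\cE_\pm}{d\ln k}&=\frac{B_0^4}{6000\,\pi^2L_s^3}\,\kappa\,e^{-2\kappa}\,Q_\pm^2(\kappa),
\label{exact}\\
Q_\pm&=(n\pm1)^2S(\kappa)+4(n^2-1)(3+3\kappa+\kappa^2)+(n\mp1)^2,
\label{Q}
\end{align}
where $S=1+2\kappa+2\kappa^2+\frac43\kappa^3+\frac23\kappa^4$. At the origin $Q_\pm=2(7n^2-5)$, which is the combination found in Ref.~\cite{gio}. Around the peak the higher powers of $\kappa$ are essential. For $n=1$ the degree of circular polarization is $(S^2-1)/(S^2+1)$, and
\begin{equation}
\cE_+=251\,\cE_-=\frac{251}{750}\,\frac{B_0^4}{\pi^2L_s^3}.
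\label{251}
\end{equation}
This knot is not force-free, but it has $\vartheta\simeq14^\circ$, well within the range of the gyrotropy theorem. Equation (\ref{gyro}) gives $0.043$ in place of the exact coefficient $251/750\simeq0.335$.

Finally, superpose such knots with independent orientations, at Poisson-distributed positions of number density $\nu$. Each knot has $\int\vec H\,d^3x=0$, so the total field has zero mean. The covariance of its stress is then the fourth cumulant plus the Wick contractions. By Campbell's theorem \cite{rice}, the cumulant is $\nu$ times the orientation-averaged autocorrelation of the stress of one knot. The contractions give the stress spectrum of the Gaussian field with the same covariance. At any density, therefore,
\begin{equation}
dP_\pm^{\rm gas}=\nu\,dP_\pm^{\rm knot}+dP_\pm^{\rm Gauss}\geq\nu\,dP_\pm^{\rm knot}.
\end{equation}
The Gaussian term is of order $\nu^2$. A dilute gas is dominated by the spike (\ref{exact}), which a Gaussian closure omits.

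\section{Conclusions}

The link between magnetic knots and spikes in the gravitational wave background does not depend on a particular configuration or on Gaussian statistics. Any field sufficiently aligned with its current has a tensor stress of its own handedness, bounded from below by Eq.~(\ref{gyro}). Near maximal helicity the bound becomes $\cE_+\geq\HM^2/8$ to leading order, with an optimal constant. This is a gravitational counterpart of the classical inequality between magnetic energy and helicity.

Several questions remain. We have not found the exact threshold in the helicity fraction; in a periodic cube it lies between $0.5$ and $0.94$. Broad turbulent spectra, for which neither $\vartheta$ nor $\delta$ is small, are not covered. The bounds on the stress hold at each instant, but their conversion into a relic background assumes a sudden onset and the evolution (\ref{coh}). A gradual onset can reduce the signal. Sum rules at unequal times would be needed to treat a general evolution.

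\appendix

\section{Proof of the sum rules}

For use in Appendix B we allow $d=\vec\nabla\cdot\vec H$ to be nonzero. Put $e=H^2$, $N_{ij}=H_iH_j$ and $\vec f=\vec J\times\vec H+d\,\vec H$. Then
\begin{equation}
\partial_jN_{ij}=f_i+\tfrac12\partial_ie,\qquad
e\,(J^2+d^2)=(\vec H\cdot\vec J)^2+f^2 .
\label{A1}
\end{equation}
We use only Parseval's identity and the vanishing of the average of a divergence. Both are valid for either meaning of $\av{\dots}$. We may compute with smooth fields, since the final identities pass to the limit under mollification when $\vec H$ and its gradient have finite fourth moments.

For $\vec k\neq0$, a symmetric tensor with trace $e$ can be written as
\begin{equation}
N=\sum_\pm\bigl[t_\pm\,\vec\epsilon_\pm\vec\epsilon_\pm
+v_\pm(\vec\epsilon_\pm\hat k+\hat k\,\vec\epsilon_\pm)\bigr]
+\bigl(\tfrac e2+\phi\bigr)\hat k\hat k+\tfrac12\bigl(\tfrac e2-\phi\bigr)(1-\hat k\hat k),
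\label{A2}
\end{equation}
where all the amplitudes are Fourier components. By Eq.~(\ref{A1}), $\vec f_T=ik\sum_\pm v_\pm\vec\epsilon_\pm$ and $\vec f_L=ik\phi\,\hat k$. The terms of Eq.~(\ref{A2}) are orthogonal, so
\begin{equation}
|N|^2=|t_+|^2+|t_-|^2+2\bigl(|v_+|^2+|v_-|^2\bigr)+\tfrac32|\phi|^2+\tfrac12{\rm Re}(\phi^*e)+\tfrac38|e|^2 .
\label{A3}
\end{equation}
Below, $\int$ denotes the sum over nonzero modes with Parseval's normalization.

For the first sum rule, apply the curl to the first index of $N$. In real space,
\begin{equation}
N_{ij}\,\epsilon_{ilm}\partial_lN_{mj}=e\,\vec H\cdot\vec J,
\end{equation}
because the other term contains $\epsilon_{ilm}H_iH_m=0$. In Fourier space the curl annihilates $\hat k$ and multiplies $\vec\epsilon_\pm$ by $\pm k$. It maps $1-\hat k\hat k$ to an antisymmetric tensor, which is orthogonal to $N$. Therefore
\begin{equation}
\av{e\,\vec H\cdot\vec J}=m_1+{\cal V},\qquad {\cal V}=\int k\,\bigl(|v_+|^2-|v_-|^2\bigr).
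\end{equation}
The vector modes belong to the traceless part of $N$, so $2\int(|v_+|^2+|v_-|^2)\leq\frac23\av{e^2}$. Also $\int k^2(|v_+|^2+|v_-|^2)=\av{f_T^2}$. The Schwarz inequality completes the proof of Eq.~(\ref{sr1}).

For the second sum rule we compute $\av{|\nabla N|^2}$ in two ways. Pointwise,
\begin{align}
|\nabla N|^2&=2e\,|\nabla\vec H|^2+\tfrac12|\vec\nabla e|^2,\\
|\nabla\vec H|^2&=J^2+d^2+\vec\nabla\cdot\bigl(\vec f+\tfrac12\vec\nabla e-2d\,\vec H\bigr).
\end{align}
An integration by parts and Eq.~(\ref{A1}) give
\begin{equation}
\av{|\nabla N|^2}=2\av{(\vec H\cdot\vec J)^2}+2\av{f^2}-2\av{\vec f_L\cdot\vec\nabla e}
-\tfrac12\av{|\vec\nabla e|^2}+4\av{d\,\vec H\cdot\vec\nabla e}.
\end{equation}
On the other hand, Eq.~(\ref{A3}) gives
\begin{equation}
\av{|\nabla N|^2}=m_2+2\av{f_T^2}+\tfrac32\av{f_L^2}+\tfrac12\av{\vec f_L\cdot\vec\nabla e}+\tfrac38\av{|\vec\nabla e|^2}.
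\end{equation}
The transverse force cancels between the two expressions. Completing the square, we find
\begin{equation}
m_2=2\av{(\vec H\cdot\vec J)^2}+\tfrac{16}7\av{f_L^2}
-\tfrac78\bigl\langle|\vec\nabla e+\tfrac{10}7\vec f_L|^2\bigr\rangle+4\av{d\,\vec H\cdot\vec\nabla e}.
\label{A4}
\end{equation}
For $d=0$ this is Eq.~(\ref{sr2}).

\section{Proof of the helicity bounds}

The sum rules are quartic in the field, while the hypotheses (\ref{hyp}) are quadratic. We bridge the gap by filtering the field and localizing it with a slowly varying weight. We then take a square root in each realization before averaging. The convolution estimates that we use are standard \cite{stein}.

Choose units with $\lambda=1$ and $\av{H^2}=1$. The letter $C$ denotes numerical constants, and $\|\cdot\|_p$ is the $L^p$ norm in space of a single realization. We may assume that $\delta$ is small, since otherwise Eq.~(\ref{main}) is trivial for large $C$. Set
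\begin{equation}
\mu=\delta^{1/4},\qquad R=\delta^{-1/2}.
\label{B0}
\end{equation}

{\em Filtering.} In these units $\av{A^2}=\HM$, so $1-\delta^2\leq\HM\leq1$ and $\av{|\vec H-\vec A|^2}=1-\HM\leq\delta^2$. Let $\vec u$ be obtained from $\vec H$ by a fixed smooth filter with values in $[0,1]$, equal to $1$ for $k\leq2$ and to $0$ for $k\geq3$.

For $k\geq2$ we have $|\vec A(\vec k)|\leq|\vec H(\vec k)|/2$, hence $|\vec H(\vec k)|\leq2|\vec H(\vec k)-\vec A(\vec k)|$. The field $\vec r=\vec\nabla\times\vec u-\vec u$ is the filtered curl of $\vec H-\vec A$. Writing $N=\vec u\vec u+G$, we obtain
\begin{equation}
\av{|\vec H-\vec u|^2}\leq4\delta^2,\qquad \av{u^2}\geq1-4\delta,\qquad
\av{r^2}\leq9\delta^2,\qquad \av{|G|}\leq5\delta .
\label{B1}
\end{equation}

{\em Localization.} Let $\chi=(1+x^2/R^2)^{-1}$ and $\omega(\vec x)=1+|\vec x|/R$. Then $|\vec\nabla\chi|\leq\chi/R$, and $\chi(\vec x)/\chi(\vec y)$ lies between $\omega^{-2}(\vec x-\vec y)$ and $\omega^{2}(\vec x-\vec y)$. The fields $\vec u$ and $\vec r$ contain only modes with $k\leq3$, so each equals its convolution with a fixed Schwartz function. Young's inequality then gives
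\begin{equation}
\|\chi\nabla\vec u\|_4\leq C\|\chi\vec u\|_4,\qquad
\|\chi\vec u\|_4\leq C\|\chi\vec u\|_2,\qquad
\|\chi\vec r\|_4\leq C\|\chi\vec r\|_2 .
\label{B2}
\end{equation}
These norms are finite almost surely, because $\int\chi^2d^3x=\pi^2R^3$.

Regard $\vec b=\chi\vec u$ as an isolated configuration. Put $Y=\|\vec b\|_4$ and
\begin{equation}
\Delta=\|\vec\nabla\times\vec b-\vec b\|_4+\|\vec\nabla\cdot\vec b\|_4\leq\|\chi\vec r\|_4+2Y/R .
\end{equation}
By Eq.~(\ref{B2}), $\|\nabla\vec b\|_4\leq CY$, and so $\Delta\leq CY$. The force of Appendix A, computed for $\vec b$, satisfies $\|\vec f\|_2\leq\Delta Y$. Equations (\ref{sr1}) and (\ref{A4}), with H\"older's inequality, give $m_1\geq Y^4-C\Delta Y^3$ and $m_2\leq2Y^4+C\Delta Y^3$. Taking $k_*=2$ in Eq.~(\ref{cert}), we find for the stress spectrum $P^{b}_+$ of $\vec b$
\begin{equation}
\int w_2\,dP^{b}_+\geq\tfrac18Y^4-C\Delta Y^3 .
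\label{B3}
\end{equation}

{\em A smooth projection.} Fix a smooth function $\psi_0(k)\geq0$ with $w_2\leq\psi_0^2\leq k^{-2}$, equal to $1$ near $k=0$, to $1/k$ on $[1,8/3]$, and to $0$ for $k\geq3$. Let $\psi(k)=\psi_0(k)\,\zeta(k/\mu)$, where $\zeta$ is a fixed smooth step rising from $0$ to $1$ on $[1,2]$. Since $w_2\leq k/2$, we have $\psi^2\geq w_2-\mu$.

Let $T$ be the operator which projects a tensor on $\vec\epsilon_+\vec\epsilon_+$ and multiplies it by $\psi(k)$. Use Eq.~(\ref{B3}), the bound $\int dP^b_+\leq Y^4$, and the inequality $\sqrt{\max(0,1-s)}\geq1-s$ for $s\geq0$. The result is
\begin{equation}
\|T(\vec b\vec b)\|_2\geq\Bigl(\frac1{\sqrt8}-C\mu-\frac CR\Bigr)Y^2-CY\|\chi\vec r\|_4 .
\label{B4}
\end{equation}

The symbol of $T$ is supported in $\mu\leq k\leq3$, and its derivatives of order $l$ are bounded by $C_lk^{-l}$, uniformly in $\mu$. Its kernel ${\cal K}$ is therefore a sum of dyadic pieces, each bounded by $C\,2^{3j}(1+2^j|\vec x|)^{-10}$, with $\mu/2\leq2^j\leq8$. Since $\mu R\geq1$, summing over $j$ gives
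\begin{equation}
\|(\omega^4-1){\cal K}\|_1\leq\frac C{\mu R},\qquad \|\omega^4{\cal K}\|_2\leq C .
\end{equation}
We also have $|\chi^2(\vec x)-\chi^2(\vec y)|\leq[\omega^4(\vec x-\vec y)-1]\chi^2(\vec y)$. Young's inequality now yields
\begin{equation}
\|\chi^2T(\vec u\vec u)-T(\vec b\vec b)\|_2\leq\frac{CY^2}{\mu R},\qquad
\|\chi^2TG\|_2\leq C\|\chi^2G\|_1 .
\end{equation}
Combining these estimates with Eqs.~(\ref{B2}) and (\ref{B4}), we have in each realization
\begin{equation}
\|\chi^2TN\|_2\geq\Bigl(\frac1{\sqrt8}-C\mu-\frac C{\mu R}\Bigr)Y^2
-C\|\chi\vec u\|_2\|\chi\vec r\|_2-C\|\chi^2G\|_1 .
\label{B5}
\end{equation}

{\em Averaging.} Let $I=\int\chi^4d^3x=\pi^2R^3/8$. By homogeneity and the Schwarz inequality, the average of the left side of Eq.~(\ref{B5}) is at most $(I\int\psi^2dP_+)^{1/2}$. The Schwarz inequality in space gives $Y^2\geq I^{-1/2}\int\chi^4u^2d^3x$, so $\av{Y^2}\geq I^{1/2}(1-4\delta)$. By Eq.~(\ref{B1}), the last two terms average to at most $CR^3\delta$ in modulus. Dividing by $I^{1/2}$,
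\begin{equation}
\Bigl(\int\psi^2dP_+\Bigr)^{1/2}\geq\frac1{\sqrt8}-C\Bigl(\mu+\frac1{\mu R}+R^{3/2}\delta\Bigr).
\end{equation}
With the choice (\ref{B0}), each term in the last bracket equals $\delta^{1/4}$. Since $\psi^2\leq k^{-2}$, $\psi$ vanishes outside $[\mu,3]$, and $\HM\leq1$, this proves Eq.~(\ref{main}). The plane wave of Sec.~IV satisfies the hypotheses for every $\delta$, which shows that $1/8$ is optimal.

{\em The periodic cube.} To prove Eq.~(\ref{box}), take $k_0=1$ and $2E=1$, so that $\HM=\varepsilon$. The right-handed part of $\vec H$ at $k=1$ is $\vec H_0=\sum_{j=1}^3a_j\vec n_j$. Here $\vec n_j$ is a unit plane helical wave along the axis $\hat x_j$, with a suitable phase. Let
\begin{itemize}
\item $s_0^2=\av{H_0^2}$;
\item $s_1^2$ be the part of $\av{H^2}$ at $k=\sqrt5$;
\item $s_2^2=1-s_0^2-s_1^2$, which includes the kinetic term.
\end{itemize}
Define the test tensor
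\begin{equation}
W=\sum_jW_j,\qquad W_j=2\vec n_j\vec n_j-(1-\hat x_j\hat x_j).
\end{equation}
It is transverse, traceless and right-handed, it has $k=2$, and $\av{|W|^2}=6$. Since $W_j^2=1-\hat x_j\hat x_j$, each $W_j$ lies between $\mp(1-\hat x_j\hat x_j)$. The eigenvalues of $W$ therefore lie in $[-2,2]$.

We have $W_j\vec n_j=\vec n_j$. The six fields $W_i\vec n_j$ with $i\neq j$ have wave vectors $\pm2\hat x_i\pm\hat x_j$. They are mutually orthogonal, and each has mean square $1/2$. So $W\vec H_0-\vec H_0$ lies at $k=\sqrt5$ and has mean square $s_0^2$. Using $s_0\leq1$ and $2s_1\leq\frac38+\frac83s_1^2$, we find
\begin{equation}
\av{W_{ij}N_{ij}}\geq s_0^2-2s_0s_1-2(s_1^2+s_2^2)\geq\tfrac58-\tfrac{17}3s_1^2-3s_2^2 .
\end{equation}
The helicity obeys $\varepsilon\leq s_0^2+s_1^2/\sqrt5+s_2^2/\sqrt2$, that is,
\begin{equation}
(1-1/\sqrt5)\,s_1^2+(1-1/\sqrt2)\,s_2^2\leq1-\varepsilon .
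\end{equation}
For $\varepsilon\geq0.94$ it follows that
\begin{equation}
\av{W_{ij}N_{ij}}\geq\tfrac58-10.3\,(1-\varepsilon)\geq10\,(\varepsilon-0.94).
\end{equation}
By the Schwarz inequality, the right-handed power at $k=2$ is at least $\frac{100}6(\varepsilon-0.94)^2$. Dividing by $k^2=4$ and using $\HM\leq1$ gives Eq.~(\ref{box}).

\section{Fourier transform of the knot stress}

Set $L_s=1$ and choose axes $(\vec e_1,\vec e_2,\hat k)$ with $\hat z=\vec e_1\sin\theta+\hat k\cos\theta$. Write $\vec X=(X_1,X_2,Z)$, $\xi=X_1-iX_2$ and $\vec\epsilon_+=(\vec e_1+i\vec e_2)/\sqrt2$. From Eq.~(\ref{knot}),
\begin{equation}
\sqrt2\,\vec\epsilon_+^{\,*}\cdot\vec U=\sin\theta\,[n(Z^2-1)-2iZ]+2\cos\theta\,(i-nZ)\,\xi-n\sin\theta\,\xi^2 .
\end{equation}
This is a polynomial in $\xi$ alone. When its square is integrated over the plane orthogonal to $\vec k$, only the constant term survives. The remaining integral over the plane is
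\begin{equation}
\int\frac{dX_1\,dX_2}{(1+X^2)^{6}}=\frac{\pi}{5(1+Z^2)^5}.
\end{equation}
The other polarization follows by complex conjugation of the polynomial. Therefore
\begin{equation}
t_\pm=\frac{2B_0^2}{5\pi}\sin^2\theta\int_{-\infty}^\infty
\frac{\bigl[(n\pm1)(Z-i)^2+(n\mp1)(Z+i)^2\bigr]^2}{(1+Z^2)^5}\,e^{-i\kappa Z}\,dZ .
\end{equation}
Let $I_{ab}$ be the integral of $e^{-i\kappa Z}(Z-i)^{-a}(Z+i)^{-b}$ over the real line. The residue at $Z=-i$ gives
\begin{equation}
I_{15}=\frac\pi{16}\,e^{-\kappa}S(\kappa),\qquad
I_{33}=\frac\pi8\,e^{-\kappa}(3+3\kappa+\kappa^2),\qquad
I_{51}=\frac\pi{16}\,e^{-\kappa}.
\end{equation}
Hence
\begin{equation}
t_\pm=\frac{B_0^2}{40}\,\sin^2\theta\;e^{-\kappa}\,Q_\pm(\kappa).
\end{equation}
The angular mean of $\sin^4\theta$ is $8/15$, and Eq.~(\ref{exact}) follows.

For $n=1$ we have $Q_+=4S$ and $Q_-=4$. Since $S=\sum_{j=0}^4(2\kappa)^j/j!$,
\begin{equation}
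\int_0^\infty e^{-2\kappa}S^2\,d\kappa=\frac12\sum_{i,j=0}^4\binom{i+j}{i}=\frac{251}2 ,
\end{equation}
which proves Eq.~(\ref{251}).

In the same case put $D=1+X^2$. Then $\hat u=\vec U/D$ is a unit vector with $\hat u\cdot\vec X=-\vec X\cdot\hat z$, and
\begin{equation}
\vec H=\frac{4B_0}{\pi}\,\frac{\hat u}{D^2},\qquad
\vec J=\frac{8B_0}{\pi}\,\frac{2\hat u-\vec X\times\hat u}{D^3}.
\end{equation}
The integrals of $D^{-m}$ over space start from $\pi^2$ at $m=2$, and successive ones are in the ratio $(m-\frac32)/m$. They give $\av{H^4}=33B_0^4/4\pi^2$, $K^2=403/36$ and $\cos^2\vartheta=117/124$. These are the values used in Sec.~V.

\end{document}
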